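\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Andr\'e's algebraicity criterion at the critical radius\\ and rough holomorphic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a classical theorem of Borel, a power series with integer coefficients which is meromorphic in a disc of radius greater than one is rational. Cantor showed that radius one suffices if the function has bounded characteristic. Andr\'e's criterion is the counterpart of Borel's theorem for algebraic functions: $f\in\bbZ[[x]]$ is algebraic if $\varphi$ and $f\circ\varphi$ are holomorphic in the unit disc for some $\varphi$ with $\varphi(0)=0$ and $|\varphi'(0)|>1$. We prove that Cantor's theorem has no such counterpart. For $\alpha+\beta<1/2$ we construct a continuum of transcendental integer series for which $\varphi'(0)=1$ and the functions $\varphi$, $f\circ\varphi$ are H\"older continuous in the closed disc with exponents $\alpha$, $\beta$. The coefficients of $f$ can be prescribed arbitrarily modulo one, and for this problem the bound $1/2$ is sharp. On the other hand, algebraicity survives at the critical radius in the Gevrey classes of order less than two. The construction uses the growth of the derivative of a rough disc to absorb rounding errors, by means of Skoda's division theorem.
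\end{abstract}

\section{Introduction}

\subsection{Main results}

\noindent
\textit{(1) Borel Theorem} \cite{Bor}. If $f\in\bbZ[[x]]$ is the Taylor series of a function meromorphic in a disc $|x|<R$ with $R>1$, then $f$ is rational.

The series $\sum x^{k!}$ shows that $R=1$ is not enough. However, a mild restriction on the growth restores the conclusion. The following result completed earlier work of Salem \cite{Sal}.

\smallskip\noindent
\textit{(2) Cantor Theorem} \cite{Can}. If $f\in\bbZ[[x]]$ has bounded characteristic in the unit disc $\bbD$, that is, $f$ is a quotient of two bounded holomorphic functions, then $f$ is rational.

To detect \textit{algebraic} functions one has to allow discs which cover the $x$-plane several times. Criteria of this kind originate in the work of the Chudnovskys \cite{Chu}. We quote the simplest case.

\smallskip\noindent
\textit{(3) Andr\'e Theorem} \cite[Ch.~VIII]{And1}, \cite[Th\'eor\`eme 5.4.3]{And2}. Let $f\in\bbZ[[x]]$. Assume that $\varphi$ is holomorphic in $\bbD$, $\varphi(0)=0$, and the series $f\circ\varphi$ converges in $\bbD$. If $|\varphi'(0)|>1$, then $f$ is algebraic over $\bbQ(x)$.

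Calegari, Dimitrov and Tang made this theorem quantitative in their proof of the unbounded denominators conjecture \cite{CDT}. Their bound was then refined as follows.

\smallskip\noindent
\textit{(4) Bost--Charles Theorem} \cite{BC}. Let $\varphi$ be holomorphic near $\overline\bbD$, with $\varphi(0)=0$ and $|\varphi'(0)|>1$. The series $f\in\bbZ[[x]]$ for which $f\circ\varphi$ is holomorphic near $\overline\bbD$ span over $\bbQ(x)$ a space of dimension at most
\begin{equation}\label{BCb}
\frac1{\log|\varphi'(0)|}\int_0^1\!\!\int_0^1\log|\varphi(e^{2\pi is})-\varphi(e^{2\pi it})|\,ds\,dt .
\end{equation}

At the \textit{critical radius} $|\varphi'(0)|=1$ the denominator in \eqref{BCb} vanishes, and transcendental series appear. Besides the lacunary ones, the standard example is
$$
f(x)=\sum_{k\ge0}\binom{2k}{k}^2x^k,\qquad \varphi(z)=\frac{\lambda(z)}{16}=z-8z^2+\dots,\qquad
f(\varphi(z))=\Big(\sum_{k\in\bbZ}z^{k^2}\Big)^2,
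$$
where $\lambda$ is the modular function written in terms of the nome, see \cite[\S1.1]{CDT}. These examples have unbounded characteristic. Thus, comparing (1), (2) and (3), one arrives at the following question.

\begin{quote}
\textit{Does Andr\'e's theorem hold for $|\varphi'(0)|=1$ if $\varphi$ and $f\circ\varphi$ have bounded characteristic, or at least if they are continuous in the closed disc?}
\end{quote}

The answer is positive whenever $\varphi\in\bbZ[[z]]$, since then both functions are rational by (2). By (3) it is also positive if both functions extend beyond the closed disc. We know of no earlier treatment, or explicit statement, of the general question. We show that \textit{the answer is negative, even for H\"older continuous functions}.

\begin{definition}
A \textit{pair} $(\varphi,y)$ consists of two formal power series with real coefficients such that $\varphi=z+O(z^2)$ and $y=O(z)$. We say that it \textit{uniformizes} the series
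$$
\cF(\varphi,y):=y\circ\varphi^{-1}\in x\bbR[[x]],
$$
which is the unique solution $f$ of the equation $f\circ\varphi=y$.
\end{definition}

For $0<\alpha<1$ let $\Lambda_\alpha$ be the space of holomorphic functions in $\bbD$ with
$$
\|u\|_\alpha:=\sup_{z\in\bbD}(1-|z|)^{1-\alpha}|u'(z)|<\infty .
$$
By the Hardy--Littlewood theorem \cite[Theorem 5.1]{Dur}, these are exactly the holomorphic functions which are $\alpha$-H\"older in $\overline\bbD$.

\begin{theorem}\label{main}
Let $\alpha,\beta>0$ and $\alpha+\beta<1/2$. There is a continuum of series $f\in x\bbZ[[x]]$ uniformized by pairs from $\Lambda_\alpha\times\Lambda_\beta$. All but countably many of them are transcendental over $\bbQ(x)$.
\end{theorem}

To explain the number $1/2$ we consider all cosets $\theta+x\bbZ[[x]]$, $\theta\in x\bbR[[x]]$. They form the compact group $(\bbR/\bbZ)^{\bbN}$, and ``almost every'' refers to its Haar measure. Let $W_\alpha$ be the Sobolev space of series $\sum u_kz^k$ with $\sum k^{2\alpha}|u_k|^2<\infty$. Recall that $\Lambda_{\alpha'}\subset W_\alpha$ for $\alpha'>\alpha$.

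\begin{theorem}\label{thresh}
Let $0<\alpha,\beta<1$.
\begin{itemize}
\item[(i)] If $\alpha+\beta<1/2$, then every coset contains a continuum of series uniformized by pairs from $W_\alpha\times W_\beta$.
\item[(ii)] If $\alpha+\beta\ge1/2$, then almost every coset contains no such series.
\end{itemize}
With $\Lambda_\alpha\times\Lambda_\beta$ in place of $W_\alpha\times W_\beta$, the conclusion of (i) holds for $\alpha+\beta<1/2$, and that of (ii) for $\alpha+\beta>1/2$.
\end{theorem}

In the positive direction, analytic continuation across the circle can be replaced by a condition which does not even imply quasianalyticity. Below $\|\cdot\|_\infty$ is the supremum norm in $\bbD$.

\begin{theorem}\label{gev}
Let $f\in\bbZ[[x]]$, let $\varphi=\sum_{k\ge1}\varphi_kz^k\in\bbC[[z]]$ with $|\varphi_1|=1$, and put $y=f\circ\varphi=\sum y_kz^k$. Assume that for some $t>0$
$$
\sum_k(|\varphi_k|+|y_k|)e^{t\sqrt k}<\infty,\qquad t^2>2\log^+\|\varphi\|_\infty\,\log^+\|y\|_\infty .
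$$
Then $f$ is algebraic over $\bbQ(x)$. In particular, this is so if $|\varphi_k|+|y_k|=O(e^{-k^\gamma})$ for some $\gamma>1/2$.
\end{theorem}

\begin{remark}
Theorem \ref{thresh}(ii) says nothing about the particular coset $x\bbZ[[x]]$, which contains polynomials. We do not determine the exact smoothness at which an \textit{integer} series must be algebraic. It lies between the conditions of Theorems \ref{main} and \ref{gev}. Theorem \ref{thresh} shows that an example with $\alpha+\beta>1/2$ could only come from a construction which distinguishes the lattice from its translates.
\end{remark}

\subsection{Ideas of the proof and plan of the paper}

For a real $\varphi$ with $0<\varphi'(0)<1$, integer series are easy to produce. One chooses $y_1,y_2,\dots$ successively, with $|y_k|\le\varphi'(0)^k$, so that the $k$-th coefficient of $f$ becomes an integer. For $\varphi'(0)=1$ this gives coefficients which need not tend to zero. Moreover, no modification of this procedure with a fixed $\varphi$ can give Theorem \ref{main}. Indeed, if $f\ne\tilde f$ are integer series, then the first nonzero coefficient of $(f-\tilde f)\circ\varphi$ is an integer. Since the Hardy space $H^2$ is separable, it contains only countably many of the functions $f\circ\varphi$.

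So both components have to move. Our \textit{first observation} is that their joint variation is exactly linear on a long range of coefficients.

\begin{lemma}\label{lin}
Let $(\varphi,y)$ be a pair, $m\ge2$ and $a,b\in z^m\bbR[[z]]$. Put $d=\cF(\varphi+a,y+b)-\cF(\varphi,y)$. Then
\begin{equation}\label{lineq}
(d\circ\varphi)\,\varphi'\equiv b\varphi'-ay'\pmod{z^{2m-1}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\cF(\varphi,y)$. We have $y+b=f(\varphi+a)+d(\varphi+a)$ and $f(\varphi+a)=y+f'(\varphi)a+O(z^{2m})$. Hence
$$
d(\varphi+a)=b-f'(\varphi)a+O(z^{2m}).
$$
In particular $d=O(x^m)$, so that $d(\varphi+a)=d(\varphi)+O(z^{2m-1})$. It remains to multiply by $\varphi'$ and to use $f'(\varphi)\varphi'=y'$.
\end{proof}

The \textit{second observation} is that lack of smoothness helps. By \eqref{lineq}, to change a block of coefficients of $f$ one has to \textit{divide} by the vector $(\varphi',y')$. At distance $1/n$ from the circle, the derivatives of H\"older functions can be as large as $n^{1-\alpha}$ and $n^{1-\beta}$. Neither derivative can be that large at all points, but one can arrange that at every point at least one of them is. The errors made in rounding $n$ coefficients add up, for a suitable choice of the roundings, to a polynomial of size about $\sqrt n$. One therefore expects corrections with
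$$
\|a\|_\infty\approx n^{\beta-1/2},\qquad \|b\|_\infty\approx n^{\alpha-1/2}.
$$
They are small compared with $n^{-\alpha}$ and $n^{-\beta}$ exactly when $\alpha+\beta<1/2$. In that case they do not destroy the lower bound for the derivative, and the step can be repeated. The scheme of corrections at increasing frequencies is in the spirit of Nash \cite{Nash}, although here the oscillations are present from the start.

The \textit{third observation} gives the converse. The series $\cF(\varphi,y)$ does not change if $\varphi$ and $y$ are composed with the same series $\psi$. On jets of order $n$, every $\psi$ within distance $1/n$ of the identity also preserves the smoothness. Thus the fibres of $\cF$ are large, and therefore its image is small.

Section \ref{sdiv} contains the construction of an initial pair and the division estimate. In Section \ref{sround} we round one block of coefficients and iterate this step. In Section \ref{svol} we estimate the volume of the image of $\cF$. Theorems \ref{main} and \ref{thresh} are deduced in Section \ref{smain}. Theorem \ref{gev} is independent of the rest and is proved in the appendix.

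\subsection{Rough pairs and their correction}

We now state the two results on which Theorems \ref{main} and \ref{thresh} rest. In the next definition and theorem, and throughout Sections \ref{sdiv} and \ref{sround}, we fix $\alpha,\beta>0$ with $\alpha+\beta<1/2$. For functions $u,v$ holomorphic in $\bbD$ put
$$
\rho_{u,v}(z)=(1-|z|)^{1-\alpha}|u'(z)|+(1-|z|)^{1-\beta}|v'(z)| .
$$

\begin{definition}
A pair $(\varphi,y)$ holomorphic in $\bbD$ is \textit{$(M,K)$-rough} if
$$
M\le\rho_{\varphi,y}(z)\le KM,\qquad z\in\bbD .
$$
\end{definition}

A rough pair belongs to $\Lambda_\alpha\times\Lambda_\beta$ and defines an immersion of $\bbD$ into $\bbC^2$.

\begin{theorem}\label{corr}
For every $K\ge1$ there is $M_0=M_0(\alpha,\beta,K)$ with the following property. Let $(\varphi,y)$ be $(M,K)$-rough with $M\ge M_0$, and let $\theta\in x\bbR[[x]]$. Then $\theta+x\bbZ[[x]]$ contains a continuum of series uniformized by pairs $(\tilde\varphi,\tilde y)$ such that
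$$
\|\tilde\varphi-\varphi\|_\alpha+\|\tilde y-y\|_\beta\le29 .
$$
\end{theorem}

The second result needs no convergence assumption. For a formal series $u=\sum u_kz^k$ let
$$
E_n(u)=\Big(\sum_{k=1}^nk^2|u_k|^2\Big)^{1/2}.
$$

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that for almost every coset there is $n_0$ with the following property. Every pair which uniformizes a series from this coset satisfies
\begin{equation}\label{loweq}
E_n(\varphi)\,(1+E_n(y))> c\,n^{3/2},\qquad n\ge n_0 .
\end{equation}
\end{theorem}

We use the following conventions and standard facts.
\begin{itemize}
\item For a polynomial $p$, $|p|_2$ is the Euclidean norm of its vector of coefficients. The constant $C$ may change from line to line.
\item If $\deg p\le D$, then $\|p'\|_\infty\le D\|p\|_\infty$ by Bernstein's inequality. Since $\pi/8<1/2$, it follows that
\begin{equation}\label{sample}
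\|p\|_\infty\le2\max\{|p(\zeta)|:\ \zeta^{8D}=1\}.
\end{equation}
\item By the inequalities of Bernstein and Cauchy, $|p'(z)|\le\|p\|_\infty\min\{D,(1-|z|)^{-1}\}$. Hence
\begin{equation}\label{hold}
\|p\|_\gamma\le D^\gamma\|p\|_\infty,\qquad 0<\gamma<1 .
\end{equation}
\end{itemize}

\section{Rough pairs. Division by the derivative}\label{sdiv}

\subsection{Lacunary series}

The next lemma is the lacunary construction of Ramey and Ullrich \cite{RU}, see also \cite{AD}, with two different exponents.

\begin{lemma}\label{lac}
There is $K$ such that an $(M,K)$-rough pair exists for every $M\ge1$.
\end{lemma}

\begin{proof}
Let $q=20$. Define $u,v$ by $u(0)=v(0)=0$ and
$$
u'(z)=\sum_{k\ge1\ \rm odd}q^{k(1-\alpha)}z^{q^k},\qquad
v'(z)=1+\sum_{k\ge2\ \rm even}q^{k(1-\beta)}z^{q^k}.
$$
Write $|z|=e^{-\tau}$, and let $s$ be one of the numbers $1-\alpha,1-\beta\in(1/2,1)$. Since
$$
\sum_{k\ge1}q^{ks}e^{-q^k\tau}=\tau^{-s}\sum_{k\ge1}(q^k\tau)^se^{-q^k\tau}\le C\tau^{-s}\le C(1-|z|)^{-s},
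$$
the function $\rho_{u,v}$ is bounded.

Put $\varepsilon=\sum_{j\ge1}q^{2j}e^{-q^{2j-1}}<10^{-5}$. Let $q^{-k-1}\le\tau\le q^{-k}$ with $k\ge1$. Consider the series which contains $z^{q^k}$, and let $s$ be its exponent. The modulus of this term is at least $q^{ks}/e$. The preceding terms contribute at most $q^{ks}\sum_{j\ge1}q^{-2js}\le q^{ks}/19$, and the following ones at most $\varepsilon q^{ks}$. So the modulus of the sum is at least $q^{ks}/4$. Since $1-|z|\ge\tau/2\ge q^{-k-1}/2$, we get $\rho_{u,v}(z)\ge1/(8q)$. For $|z|\le e^{-1/q}$ the same bound follows from $|v'(z)|\ge1-\varepsilon$ and $1-|z|\ge1/(2q)$.

After multiplying $u,v$ by $16q$, we have $2\le\rho_{u,v}\le K-1$ for some $K$. As $u'(0)=0$ and $\|z\|_\alpha=1$, the pair $(z+Mu,Mv)$ is $(M,K)$-rough for $M\ge1$.
\end{proof}

\subsection{Division with a gain}

We use the following case of Skoda's theorem \cite[Th\'eor\`eme 1]{Sko}: one variable, two generators, trivial weight, and Skoda's parameter equal to $2$. Here $|g|^2=|g_1|^2+|g_2|^2$, and integrals are taken with respect to area.

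\smallskip\noindent
\textit{Skoda Theorem}. Let $g_1,g_2,G$ be holomorphic in a domain $\Omega\subset\bbC$, and let $\int_\Omega|G|^2|g|^{-6}<\infty$. Then there are holomorphic functions $h_1,h_2$ in $\Omega$ such that
\begin{equation}\label{skoda}
g_1h_1+g_2h_2=G,\qquad \int_\Omega|h|^2|g|^{-4}\le2\int_\Omega|G|^2|g|^{-6}.
\end{equation}

\begin{lemma}\label{div}
Let $(\varphi,y)$ be $(M,K)$-rough and $n\ge2$. To every real polynomial $G=\sum_{k=n}^{2n-1}G_kz^k$ one can assign, linearly in $G$, real polynomials $A,B$ of degree less than $2n$ such that
\begin{equation}\label{bez}
B\varphi'-Ay'\equiv G\pmod{z^{2n}}
\end{equation}
and, with a constant $C$ depending only on $K$,
\begin{equation}\label{divest}
|A|_2\le CM^{-1}n^{\beta-1}|G|_2,\qquad |B|_2\le CM^{-1}n^{\alpha-1}|G|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $r=1-1/n$, $\Omega=\{|z|<r\}$ and
$$
g_1=M^{-1}n^{\alpha-1}\varphi',\qquad g_2=-M^{-1}n^{\beta-1}y' .
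$$
In $\Omega$ we have $t:=n(1-|z|)\ge1$, and
$$
M(|g_1|+|g_2|)=t^{\alpha-1}(1-|z|)^{1-\alpha}|\varphi'|+t^{\beta-1}(1-|z|)^{1-\beta}|y'| .
$$
This quantity lies between $\rho_{\varphi,y}/t$ and $\rho_{\varphi,y}$. Therefore $(\sqrt2\,t)^{-1}\le|g|\le K$, and the solution \eqref{skoda} satisfies
\begin{align*}
\int_\Omega|h|^2&\le16K^4n^6\int_\bbD|G|^2(1-|z|)^6\\
&=32\pi K^4n^6\sum_{k=n}^{2n-1}G_k^2\int_0^1s^{2k+1}(1-s)^6\,ds\le\frac{C}{n}\,|G|_2^2 .
\end{align*}
In the last step we used that the integral is at most $6!/(2k)^7$ and that $k\ge n$.

Let $h(z)=\sum h^{(k)}z^k$ with $h^{(k)}\in\bbC^2$. Since $r^n\ge1/4$,
$$
\int_\Omega|h|^2=\pi\sum_{k\ge0}\frac{r^{2k+2}}{k+1}|h^{(k)}|^2\ge\frac{\pi}{512\,n}\sum_{k<2n}|h^{(k)}|^2 .
$$
Truncate $h$ modulo $z^{2n}$ and take real parts of the coefficients. Since $g_1,g_2,G$ have real coefficients, we obtain a real solution of the finite linear system
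$$
g_1h_1+g_2h_2\equiv G\pmod{z^{2n}},\qquad \deg h_1,\deg h_2<2n,
$$
with $|h_1|_2^2+|h_2|_2^2\le C|G|_2^2$. The real solution of least norm obeys the same bound and depends linearly on $G$. For this solution put $B=M^{-1}n^{\alpha-1}h_1$ and $A=M^{-1}n^{\beta-1}h_2$.
\end{proof}

\section{Theorem \ref{corr}: rounding the coefficients block by block}\label{sround}

\subsection{Rounding in a triangular lattice}

We need uniform estimates for the corrections, whereas \eqref{divest} is an estimate in the mean. A direct passage from one to the other loses a factor $\sqrt n$. We avoid this loss by a randomized nearest plane rounding, cf.\ \cite{Bab,Kle}, combined with the martingale inequality of Azuma \cite{Azu}.

\begin{lemma}\label{round}
Let $T$ be a real lower triangular $n\times n$ matrix with unit diagonal, $w\in\bbR^n$, and let $\ell_1,\dots,\ell_R$ be linear functionals on the Euclidean space $\bbR^n$. Then there is $\xi\in T(w+\bbZ^n)$ such that
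$$
|\ell_i(\xi)|\le\sqrt{2\log(4R)}\,\|\ell_i\|,\qquad i=1,\dots,R .
$$
\end{lemma}

\begin{proof}
We choose the coordinates of $\xi$ at random, one after another. Once $\xi_1,\dots,\xi_{k-1}$ are fixed, the admissible values of $\xi_k$ form a set $\sigma+\bbZ$ with $0\le\sigma<1$. Take $\xi_k=\sigma$ with probability $1-\sigma$, and $\xi_k=\sigma-1$ with probability $\sigma$. Then $|\xi_k|\le1$ and the conditional mean of $\xi_k$ is zero. By convexity, the conditional mean of $e^{s\xi_k}$ is at most $\cosh s\le e^{s^2/2}$.

Hence $\mathbb E\,e^{\ell(\xi)}\le e^{\|\ell\|^2/2}$ for every linear functional $\ell$, and Markov's inequality gives
$$
\mathbb P\big(|\ell(\xi)|>t\|\ell\|\big)\le2e^{-t^2/2}.
$$
For $t^2=2\log(4R)$ the probability that one of the required inequalities fails is at most $1/2$.
\end{proof}

\subsection{One block}

\begin{proposition}\label{step}
Let $(\varphi,y)$ be $(M,K)$-rough, $f=\cF(\varphi,y)$, $\theta\in x\bbR[[x]]$, $N\ge8$ and $n=\lfloor N/4\rfloor$. There are two choices of real polynomials $a,b$, divisible by $z^{N-n}$, such that the series $\tilde f=\cF(\varphi+a,y+b)$ has the following properties:
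\begin{itemize}
\item[(i)] $\tilde f_k=f_k$ for $k<N$, and $\tilde f_k\in\theta_k+\bbZ$ for $N\le k<N+n$;
\item[(ii)] the two choices give different values of $\tilde f_{N+n-1}$.
\end{itemize}
For both choices, with $C$ depending only on $K$,
\begin{equation}\label{stepest}
\|a\|_\alpha+\|b\|_\beta\le CM^{-1}n^{\alpha+\beta-1/2}\sqrt{\log n}.
\end{equation}
\end{proposition}

\begin{proof}
Put $m=N-n$. Since $n\ge2$ and $4n\le N\le6n$, we have $m\ge2$ and $N+n\le2m-1$. For a real polynomial $d=\sum_{k=N}^{N+n-1}d_kx^k$ define $G=Td=\sum_{k=n}^{2n-1}G_kz^k$ by
$$
z^mG\equiv(d\circ\varphi)\,\varphi'\pmod{z^{N+n}} .
$$
As $\varphi=z+O(z^2)$, the matrix of $T$ in the monomial bases is lower triangular with unit diagonal.

Let $A,B$ correspond to $G$ by Lemma \ref{div}, and put $a=z^mA$, $b=z^mB$. By \eqref{bez},
$$
b\varphi'-ay'\equiv(d\circ\varphi)\,\varphi'\pmod{z^{N+n}} .
$$
Composition with $\varphi$ and multiplication by $\varphi'$ preserve the order of vanishing. So Lemma \ref{lin} gives
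\begin{equation}\label{change}
\tilde f\equiv f+d\pmod{x^{N+n}} .
\end{equation}
Consequently (i) holds for every $G\in T(w+\bbZ^n)$, where $w=(\theta_k-f_k)_{k=N}^{N+n-1}$.

Consider the real and imaginary parts of $A(\zeta)$ and $B(\zeta)$, where $\zeta^{16n}=1$. These are $64n$ linear functionals of $G$. By \eqref{divest} and the Cauchy--Schwarz inequality, their norms are at most $CM^{-1}n^{\beta-1/2}$ for $A$, and at most $CM^{-1}n^{\alpha-1/2}$ for $B$. Our first choice of $G$ is the one given by Lemma \ref{round}. The second choice is $G+z^{2n-1}$. It corresponds to $d+x^{N+n-1}$, so (ii) follows from \eqref{change}. Passing from the first choice to the second changes the value of each functional by at most its norm. Thus, by \eqref{sample}, in both cases
$$
\|a\|_\infty\le CM^{-1}n^{\beta-1/2}\sqrt{\log n},\qquad
\|b\|_\infty\le CM^{-1}n^{\alpha-1/2}\sqrt{\log n}.
$$
The degrees of $a$ and $b$ are less than $7n$, and \eqref{hold} gives \eqref{stepest}.
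\end{proof}

\subsection{Proof of Theorem \ref{corr}}

Let $N_0=8$, $n_j=\lfloor N_j/4\rfloor$ and $N_{j+1}=N_j+n_j$. Then $N_{j+1}\ge7N_j/6$. Let $C_1$ be the constant in \eqref{stepest} which corresponds to $2K+1$ in place of $K$. Since $\alpha+\beta<1/2$, the number
$$
M_0=\max\Big\{58,\ 2C_1\sum_{j\ge0}n_j^{\alpha+\beta-1/2}\sqrt{\log n_j}\Big\}
$$
is finite. Let $M\ge M_0$. Every pair $(\varphi+a,y+b)$ with $\|a\|_\alpha+\|b\|_\beta\le29$ is $(M/2,2K+1)$-rough, because $|\rho_{\varphi+a,y+b}-\rho_{\varphi,y}|\le29\le M/2$.

We first adjust the coefficients of degree less than $8$. Adding $\sigma z^k$ to $y$ changes $\cF(\varphi,y)$ by $\sigma x^k+O(x^{k+1})$. Hence there is a polynomial $p=\sum_{k=1}^7\sigma_kz^k$ with $0\le\sigma_k<1$ such that $\cF(\varphi,y+p)-\theta$ has integer coefficients in degrees less than $N_0$. Note that $\|p\|_\beta\le28$. Put $(\varphi^{(0)},y^{(0)})=(\varphi,y+p)$.

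Given $(\varphi^{(j)},y^{(j)})$, apply Proposition \ref{step} with $N=N_j$ and roughness constants $(M/2,2K+1)$. Make one of the two choices $(a_j,b_j)$, and put
$$
(\varphi^{(j+1)},y^{(j+1)})=(\varphi^{(j)}+a_j,\ y^{(j)}+b_j).
$$
By \eqref{stepest} and the definition of $M_0$,
$$
\sum_{i\le j}\big(\|a_i\|_\alpha+\|b_i\|_\beta\big)\le1 .
$$
So the new pair is again $(M/2,2K+1)$-rough, and the process continues indefinitely. By Proposition \ref{step}(i), the series $f^{(j)}=\cF(\varphi^{(j)},y^{(j)})$ satisfy $f^{(j+1)}\equiv f^{(j)}\pmod{x^{N_j}}$, and $f^{(j)}-\theta$ has integer coefficients in degrees less than $N_j$.

The pairs converge in $\Lambda_\alpha\times\Lambda_\beta$ to a pair $(\tilde\varphi,\tilde y)$ at distance at most $29$ from $(\varphi,y)$. Each Taylor coefficient is changed only finitely many times, since $N_j-n_j\to\infty$. Each coefficient of $\cF$ depends on finitely many coefficients of the pair. Therefore
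$$
\cF(\tilde\varphi,\tilde y)\equiv f^{(j)}\pmod{x^{N_j}}\qquad\text{for all }j,
$$
and $\cF(\tilde\varphi,\tilde y)\in\theta+x\bbZ[[x]]$. If two sequences of choices first differ at step $j$, then by Proposition \ref{step}(ii) the resulting series differ in degree $N_{j+1}-1$. Thus we obtain a continuum of distinct series. \qed

\section{Theorem \ref{lower}: the volume of the set of uniformized jets}\label{svol}

In this section $n\ge2$, and all constants are absolute. Consider the spaces of real jets
$$
U_n=\{z+\varphi_2z^2+\dots+\varphi_nz^n\}\simeq\bbR^{n-1},\qquad
V_n=\{y_1z+\dots+y_nz^n\}\simeq\bbR^n
$$
with Lebesgue measure, and with composition taken modulo $z^{n+1}$.

\subsection{Changes of the parameter}

Let $\Psi_n=\{\psi\in U_n:\ \|\psi-z\|_\infty\le1/n\}$. Volume estimates of the type (ii) below are well known, cf.\ \cite{Kas}. We include a short proof.

\begin{lemma}\label{repar}
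\begin{itemize}
\item[(i)] If $\psi\in\Psi_n$ and $u\in V_n$, then $E_n(u\circ\psi)\le2eE_n(u)$.
\item[(ii)] $\vol\Psi_n\ge(c_0n^{-3/2})^{n-1}$ for some $c_0>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $r=1-1/n$. The function $\omega(z)=\psi(rz)$ maps $\bbD$ into itself and fixes the origin. By Littlewood's subordination theorem \cite[Theorem 1.7]{Dur},
$$
\|u'\circ\omega\|_{H^2}\le\|u'\|_{H^2}=E_n(u).
$$
By Bernstein's inequality, $\|\psi'\|_\infty\le2$. Hence, for the untruncated composition,
$$
r^{n-1}E_n(u\circ\psi)\le\|(u\circ\psi)'(r\,\cdot)\|_{H^2}\le2E_n(u).
$$
It remains to note that $r^{n-1}\ge1/e$.

(ii) Let $p=\sum_{k=2}^n\gamma_kz^k$, where the $\gamma_k$ are independent standard Gaussian variables. The real and imaginary parts of $p(\zeta)$, $\zeta^{8n}=1$, are $16n$ centered jointly Gaussian variables $X_i$ of variance at most $n$. \v Sid\'ak's inequality \cite{Sid} states that for such variables
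$$
\mathbb P\big(|X_i|\le\sqrt n\ \text{for all }i\big)\ge\prod_i\mathbb P\big(|X_i|\le\sqrt n\big).
$$
The product is at least $(2/3)^{16n}$. On this event $\|p\|_\infty\le3\sqrt n$ by \eqref{sample}. The Gaussian density is less than one, so the set $\{\|p\|_\infty\le3\sqrt n\}\subset\bbR^{n-1}$ has volume at least $(2/3)^{16n}$. Dividing $p$ by $3n^{3/2}$ we get (ii).
\end{proof}

\begin{lemma}\label{vol}
For $P,Q\ge1$ let $S_n(P,Q)\subset V_n$ be the set of $n$-jets of the series $\cF(\varphi,y)$, where $E_n(\varphi)\le P$ and $E_n(y)\le Q$. Then
$$
\vol S_n(P,Q)\le\big(C_0PQ\,n^{-3/2}\big)^n .
$$
\end{lemma}

\begin{proof}
The set $S_n(P,Q)$ is a continuous image of a compact set, hence compact. Let
$$
\mathcal B=\{(\varphi,y)\in U_n\times V_n:\ E_n(\varphi)\le2eP,\ E_n(y)\le2eQ\}.
$$
It is contained in a product of two ellipsoids, with semi-axes $2eP/k$, $2\le k\le n$, and $2eQ/k$, $1\le k\le n$. The unit ball of $\bbR^n$ has volume at most $(C/\sqrt n)^n$, and $n!\ge(n/e)^n$. So
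\begin{equation}\label{volB}
\vol\mathcal B\le(CPn^{-3/2})^{n-1}(CQn^{-3/2})^n .
\end{equation}

For fixed $\varphi\in U_n$, the maps $f\mapsto f\circ\varphi$ of $V_n$ and $\psi\mapsto\varphi\circ\psi$ of $U_n$ are bijections which preserve Lebesgue measure. Indeed, in both cases the $k$-th coefficient of the image is the $k$-th coefficient of the argument plus a polynomial in the preceding ones. Using the first map and Fubini's theorem, we get
$$
\vol\mathcal B=\int_{V_n}\vol\{\varphi\in U_n:\ (\varphi,f\circ\varphi)\in\mathcal B\}\,df .
$$
If $f\in S_n(P,Q)$, then there is $\varphi_*\in U_n$ with $E_n(\varphi_*)\le P$ and $E_n(f\circ\varphi_*)\le Q$. By Lemma \ref{repar}(i), the set under the integral contains $\varphi_*\circ\psi$ for all $\psi\in\Psi_n$. Using the second map, we conclude that
$$
\vol\mathcal B\ge\vol S_n(P,Q)\cdot\vol\Psi_n .
$$
Now \eqref{volB} and Lemma \ref{repar}(ii) give the claim.
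\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Let $c=1/(8C_0)$. Let $Z_n$ be the set of cosets whose first $n$ coordinates belong to the projection to $(\bbR/\bbZ)^n$ of one of the sets
$$
S_n(2^i,2^j),\qquad i,j\ge0,\quad 2^{i+j}\le4c\,n^{3/2}.
$$
There are $O(\log^2n)$ such sets, and the projection does not increase measure. By Lemma \ref{vol}, the Haar measure of $Z_n$ is $O(2^{-n}\log^2n)$. By the Borel--Cantelli lemma, almost every coset lies in only finitely many $Z_n$.

Suppose that a pair violates the inequality in \eqref{loweq} for some $n$. Both $E_n(\varphi)$ and $1+E_n(y)$ are at least one. Rounding them up to powers of two, we see that the coset of $\cF(\varphi,y)$ lies in $Z_n$. This proves the theorem. \qed

\section{Proof of the main Theorems \ref{main} and \ref{thresh}}\label{smain}

\subsection{Below the threshold}

Let $\alpha+\beta<1/2$. Take $K$ from Lemma \ref{lac}, and then an $(M,K)$-rough pair with $M\ge M_0(\alpha,\beta,K)$. By Theorem \ref{corr}, every coset contains a continuum of series uniformized by pairs from $\Lambda_\alpha\times\Lambda_\beta$. For $\theta=0$ this gives Theorem \ref{main}, because only countably many series are algebraic over $\bbQ(x)$.

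If $u\in\Lambda_{\alpha'}$, then Parseval's identity for $u'$ on the circle $|z|=1-1/n$ gives $E_n(u)\le e\|u\|_{\alpha'}n^{1-\alpha'}$. Summing over dyadic blocks, we get $u\in W_\alpha$ for every $\alpha<\alpha'$. So Theorem \ref{thresh}(i) follows from the previous paragraph, applied to exponents $\alpha'>\alpha$ and $\beta'>\beta$ with $\alpha'+\beta'<1/2$.

\subsection{At and above the threshold}

If $u\in W_\alpha$ and $0<\alpha<1$, then by dominated convergence
$$
n^{2\alpha-2}E_n(u)^2=\sum_{k\le n}(k/n)^{2-2\alpha}k^{2\alpha}|u_k|^2\longrightarrow0 .
$$
Hence every pair from $W_\alpha\times W_\beta$ satisfies $E_n(\varphi)(1+E_n(y))=o(n^{2-\alpha-\beta})$. For $\alpha+\beta\ge1/2$ this is incompatible with \eqref{loweq}, which proves Theorem \ref{thresh}(ii). The statement for $\Lambda_\alpha\times\Lambda_\beta$ with $\alpha+\beta>1/2$ follows by decreasing both exponents slightly. \qed

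\section{Appendix: algebraicity in Gevrey classes}

We use an interpolation determinant, as in \cite{BP}. The same Gevrey order two appears in the theorem of Coman, Levenberg and Poletsky on pluripolar graphs \cite{CLP}.

\begin{proof}[Proof of Theorem \ref{gev}]
Choose $s_1>\log^+\|\varphi\|_\infty$ and $s_2>\log^+\|y\|_\infty$ with $2s_1s_2<t^2$. The series with finite norm $\sum|u_k|e^{t\sqrt k}$ form a commutative Banach algebra. Polynomials are dense in it, and the spectral radius of $z$ is one. So its characters are the evaluations at points of $\overline\bbD$, and the spectral radius of $u$ equals $\|u\|_\infty$. Denote by $[z^k]u$ the $k$-th coefficient of $u$. By Gelfand's formula,
\begin{equation}\label{coef}
\big|[z^k](\varphi^iy^j)\big|\le Ce^{s_1i+s_2j-t\sqrt k},\qquad i,j,k\ge0 .
\end{equation}

For large $L$ let $I=\{(i,j)\in\bbZ_{\ge0}^2:\ s_1i+s_2j\le L\}$ and $R=\#I$. Then
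\begin{equation}\label{count}
R=\frac{L^2}{2s_1s_2}+O(L),\qquad \sum_{(i,j)\in I}(s_1i+s_2j)=\frac23LR+O(L^2).
\end{equation}
Assume that $f$ is transcendental. Then the series $x^if^j$, $(i,j)\in I$, form a basis of a subgroup of $\bbZ[[x]]$ of rank $R$. Integer row reduction gives another basis of this subgroup, whose elements have orders of vanishing $k_1<\dots<k_R$. Their leading coefficients are nonzero integers. Since $|\varphi_1|=1$, composition with $\varphi$ preserves both the orders and the moduli of the leading coefficients. The change of basis has determinant $\pm1$. Therefore
$$
\Delta=\det\big([z^{k_l}](\varphi^iy^j)\big)_{(i,j)\in I,\ 1\le l\le R}
$$
satisfies $|\Delta|\ge1$.

On the other hand, $k_l\ge l-1$, so that $\sum_l\sqrt{k_l}\ge\frac23(R-1)^{3/2}$. Expanding $\Delta$ into $R!$ terms and using \eqref{coef} and \eqref{count}, we obtain
$$
\log|\Delta|\le\frac23R\,\big(L-t\sqrt R\big)+O(L^2\log L)
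=\frac{L^3}{3s_1s_2}\Big(1-\frac{t}{\sqrt{2s_1s_2}}\Big)+O(L^2\log L).
$$
This is negative for large $L$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} E.~Abakumov and E.~Doubtsov, \emph{Moduli of holomorphic functions and logarithmically convex radial weights}, Bull. Lond. Math. Soc. \textbf{47} (2015), 519--532.

\bibitem{And1} Y.~Andr\'e, \emph{$G$-functions and Geometry}, Vieweg, Braunschweig, 1989.

\bibitem{And2} Y.~Andr\'e, \emph{Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork}, Geometric Aspects of Dwork Theory, de Gruyter, Berlin, 2004, 55--112.

\bibitem{Azu} K.~Azuma, \emph{Weighted sums of certain dependent random variables}, T\^ohoku Math. J. \textbf{19} (1967), 357--367.

\bibitem{Bab} L.~Babai, \emph{On Lov\'asz' lattice reduction and the nearest lattice point problem}, Combinatorica \textbf{6} (1986), 1--13.

\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

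\bibitem{Bor} \'E.~Borel, \emph{Sur une application d'un th\'eor\`eme de M.~Hadamard}, Bull. Sci. Math. \textbf{18} (1894), 22--25.

\bibitem{BC} J.-B.~Bost and F.~Charles, \emph{Quasi-projective and formal-analytic arithmetic surfaces}, arXiv:2206.14242.

\bibitem{CDT} F.~Calegari, V.~Dimitrov, and Y.~Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025), 627--702; arXiv:2109.09040.

\bibitem{Can} D.~G. Cantor, \emph{Power series with integral coefficients}, Bull. Amer. Math. Soc. \textbf{69} (1963), 362--366.

\bibitem{Chu} D.~V. Chudnovsky and G.~V. Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math., vol.~1135, Springer, 1985, 52--100.

\bibitem{CLP} D.~Coman, N.~Levenberg, and E.~A. Poletsky, \emph{Quasianalyticity and pluripolarity}, J. Amer. Math. Soc. \textbf{18} (2005), 239--252.

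\bibitem{Dur} P.~L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{Kas} B.~S. Kashin, \emph{On some properties of the space of trigonometric polynomials with the uniform norm}, Trudy Mat. Inst. Steklov. \textbf{145} (1980), 111--116.

\bibitem{Kle} P.~Klein, \emph{Finding the closest lattice vector when it's unusually close}, Proc. 11th ACM--SIAM Symposium on Discrete Algorithms, 2000, 937--941.

\bibitem{Nash} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{RU} W.~Ramey and D.~Ullrich, \emph{Bounded mean oscillation of Bloch pull-backs}, Math. Ann. \textbf{291} (1991), 591--606.

\bibitem{Sal} R.~Salem, \emph{Power series with integral coefficients}, Duke Math. J. \textbf{12} (1945), 153--172.

\bibitem{Sid} Z.~\v Sid\'ak, \emph{Rectangular confidence regions for the means of multivariate normal distributions}, J. Amer. Statist. Assoc. \textbf{62} (1967), 626--633.

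\bibitem{Sko} H.~Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 545--579.

\end{thebibliography}

\end{document}
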